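\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Zcal}{\mathcal Z}

\begin{document}

\title[The wave-Klein-Gordon model on flat time slices]
{Global existence for the wave-Klein-Gordon model.\\ A short proof on flat time slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LeFloch and Ma proved that small, compactly supported data generate global solutions of a
quasilinear wave-Klein-Gordon system which models self-gravitating massive fields. We give a
short proof of their theorem, at the same regularity, using only the slices of constant time.
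The bootstrap assumption is a single pointwise bound on the Klein-Gordon component. High
derivatives of the wave component are measured in $L^3$, so that the energy estimate closes by
H\"older's inequality. A fixed-time Sobolev inequality then provides the weak rate $t^{-3/4}$,
and one integration along rays improves it to the rate assumed at the start.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The global existence problem}

Let $\Box=-\del_t^2+\Delta$ on $\RR^{3+1}$, and fix real constants $P^{\alpha\beta}$, $R$,
$H^{\alpha\beta}$ and $c>0$. This paper concerns the {\bf wave-Klein-Gordon model}
\begin{equation}\label{model}
\begin{aligned}
&-\Box u=P^{\alpha\beta}\del_\alpha v\,\del_\beta v+Rv^2,\\
&-\Box v+u\,H^{\alpha\beta}\del_\alpha\del_\beta v+c^2v=0,
\end{aligned}
\end{equation}
with Cauchy data
\begin{equation}\label{data}
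(u,\del_tu,v,\del_tv)|_{t=2}=(u_0,u_1,v_0,v_1).
\end{equation}
The system was extracted from the Einstein equations with a massive scalar field by LeFloch and Ma
\cite{LM} and, independently, by Wang (see \cite{Wang} and the account in \cite{IP}). It presents two
difficulties. The scaling vector field cannot be commuted with the second equation. Moreover, $u$
enters that equation without a derivative, and in general decays only like $t^{-1}$ inside the
light cone. The theorems of Georgiev \cite{Georgiev} and Katayama \cite{Katayama} exclude such
an interaction. Two approaches to it have been developed.

\begin{itemize}
\item {\bf Hyperboloidal foliations.} The proof in \cite{LM} combines energy, Sobolev and Hardy
inequalities on hyperboloids with two levels of energy bounds for each unknown. The pointwise bounds
are improved three times, the last time by an inner bootstrap and an induction.
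LeFloch, Oliver and Tsutsumi \cite{LOT} lowered the energy growth by adding fractional Morawetz
estimates to this scheme. For a related semilinear system, Dong and Wyatt \cite{DW} shortened it by
means of the conformal energy of Ma and Huang \cite{MH}. For the asymptotics of solutions, see Chen
and Lindblad \cite{CL}.

\item {\bf Fourier analysis.} Ionescu and Pausader \cite{IP} used normal forms and an analysis of
resonances. They require many more derivatives, but they do not need compact support and they also
prove modified scattering.
\end{itemize}

\subsection{Main result and method}

We prove the following statement. It contains \cite[Theorem~1.1]{LM}, where smallness is assumed in
$H^{N+1}\times H^N$.

\begin{theorem}[Global existence for the wave-Klein-Gordon model]\label{thm}
There is $\vep_0>0$, depending only on $P^{\alpha\beta},R,H^{\alpha\beta},c$, with the following
property. Let $N\geq8$ be an integer, and let $u_0,v_0\in H^{N+1}(\RR^3)$ and $u_1,v_1\in H^N(\RR^3)$
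be supported in the unit ball, with
\begin{equation}\label{small}
\vep:=\|(u_0,v_0)\|_{H^9}+\|(u_1,v_1)\|_{H^8}\leq\vep_0 .
\end{equation}
Then \eqref{model}--\eqref{data} has a unique solution in
$C([2,\infty);H^{N+1})\cap C^1([2,\infty);H^N)$.
\end{theorem}

We assume that the low derivatives of $v$ decay like $t^{-3/2}$, up to a small loss, and we recover
this assumption in four steps. Below, $q$ is comparable to $t-|x|$.

\begin{itemize}
\item {\bf Decay of the wave component.} Kirchhoff's formula gives $|u|\lesssim t^{-1}$.

\item {\bf Energy.} The wave propagator maps $L^{3/2}$ to $L^3$ uniformly in time, and
\[
\|v_{\rm low}\,v_{\rm high}\|_{L^{3/2}}\leq\|v_{\rm low}\|_{L^6}\|v_{\rm high}\|_{L^2},
\qquad
\|v_{\rm low}\,u_{\rm high}\|_{L^2}\leq\|v_{\rm low}\|_{L^6}\|u_{\rm high}\|_{L^3}.
\]
Since $\|v_{\rm low}\|_{L^6}\lesssim t^{-1}$, both high norms grow slowly. The $L^6$ norm is not
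affected by a loss $(t/q)^{1/8}$ near the light cone, so we never need sharp decay of $v$ there.

\item {\bf Weak decay.} A Sobolev inequality at fixed time gives the rate $t^{-1}q^{1/4}$. For
$\del u$, the strong Huygens principle gains a further factor $q^{-1/3}$.

\item {\bf Decay of the Klein-Gordon component.} On rays from the origin, $t^{3/2}v$ is a perturbed
harmonic oscillator. The weak rates are enough to integrate the errors.
\end{itemize}

Thus there is one bootstrap assumption and one level of energy. We need no energy or local existence
theory on hyperboloids, no adapted frame, no Hardy or conformal inequality, and no frequency
decomposition. We quote only Sobolev embeddings, the basic properties of the free wave equation, and
the local theory of symmetric hyperbolic systems. In exchange, the decay obtained for $v$ near the
light cone is weaker than that found in the course of the proof in \cite{LM}.

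Several ingredients come from earlier work. The oscillator equation on rays is due to Klainerman
\cite{Kl-KG}. Its use for \eqref{model} together with a sup-norm bound for $u$, and the grading of
growth rates by the number of Lorentz fields, are ideas of \cite{LM}. We estimate the oscillator
through its energy, as in \cite{DW}. The sup-norm bound for $u$ is proved by John's radial comparison
\cite{John}. The $L^3$ norm is a physical-space substitute for the $\dot H^{1/2}$ norm of $u$ used in
\cite{IP}. Our Sobolev inequality is a variant of those of Klainerman \cite{Kl-wave}. The contribution
of this paper is the way these tools are combined: with the $L^3$--$L^6$ pairing and the Huygens
principle, the weak decay available on flat slices suffices.

Sections \ref{sec-flat} and \ref{sec-sup} contain the linear estimates, Section \ref{sec-comm} the
commuted equations, and Sections \ref{sec-boot} to \ref{sec-end} the proof of the theorem.

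\section{The flat foliation}\label{sec-flat}

\subsection{Weights and vector fields}

Greek indices run from $0$ to $3$ and are moved with $m=\mathrm{diag}(-1,1,1,1)$. Latin indices run from
$1$ to $3$. We write $x^0=t$, $r=|x|$ and $\del=(\del_t,\nabla)$. We may assume $H^{\alpha\beta}$
symmetric, and we set
\[
\Lcal:=-\Box+uH^{\alpha\beta}\del_\alpha\del_\beta+c^2 .
\]
Implied constants depend only on the coefficients of \eqref{model}. The functions that we estimate are
defined for $2\leq t\leq T$ and supported in
\[
\Kcal_T:=\{2\leq t\leq T,\ r\leq t-1\},
\]
and $\|\cdot\|_p$ is the $L^p$ norm in $x$ at a fixed time. In $\Kcal_T$ we use the weights
\begin{equation}\label{weights}
s:=\sqrt{t^2-r^2},\qquad q:=\frac{s^2}{t}=t-\frac{r^2}{t},\qquad
1\leq t-r\leq q\leq\min\big(t,\,2(t-r)\big).
\end{equation}

The translations $\del_\alpha$ and the Lorentz fields
$\Omega_{\alpha\beta}=x_\alpha\del_\beta-x_\beta\del_\alpha$ commute with $\Box$. The letter $\Gamma$
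denotes a product $\del^I\Omega^J$ of $|I|$ translations and $|J|$ Lorentz fields. Its {\sl order} is
$|\Gamma|=|I|+|J|$ and its {\sl rank} is $|J|$. The ranks of $\Gamma,\Gamma_1,\Gamma_2$ are always
written $k,k_1,k_2$. We set
\[
\Zcal_n:=\{\Gamma:|\Gamma|\leq n\},\qquad
\Zcal_n^+:=\{\Gamma:|\Gamma|\leq n+1,\ k\leq n\},\qquad
|\phi|_n:=\sum_{\Gamma\in\Zcal_n}|\Gamma\phi| .
\]
Thus $\Zcal_n^+$ consists of the operators $\Gamma$ and $\del_\alpha\Gamma$ with $\Gamma\in\Zcal_n$.

Each $[\Omega_{\alpha\beta},\del_\gamma]$ is a combination of translations with constant coefficients.
This gives the {\sl reordering rule}: a product of $i$ translations and $j$ Lorentz fields, taken in any
order, is a combination with constant coefficients of operators $\del^I\Omega^J$ with $|I|=i$ and
$|J|\leq j$.

\subsection{Energy estimates}

We write $\|\phi\|_E:=\|\del\phi\|_2+\|\phi\|_2$.

\begin{proposition}[Energy estimates on flat slices]\label{prop-energy}
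Let $\phi\in C([2,T];H^1)\cap C^1([2,T];L^2)$ be supported in $\Kcal_T$.

1. If $\Box\phi\in C([2,T];L^2)$, then
\begin{align}
\|\phi(t)\|_3&\lesssim\|\del\phi(2)\|_2+\int_2^t\|\Box\phi(\tau)\|_{3/2}\,d\tau,\label{L3}\\
\|q^{1/3}\del\phi(t)\|_2&\lesssim\|\del\phi(2)\|_2+\int_2^t\tau^{1/3}\|\Box\phi(\tau)\|_2\,d\tau.
\label{huygens}
\end{align}

2. If $u\in C^1$, $\sup|u|$ is small enough and $\Lcal\phi\in C([2,T];L^2)$, then
\begin{equation}\label{energy}
\|\phi(t)\|_E\lesssim\|\phi(2)\|_E+\int_2^t\big(\|\Lcal\phi\|_2+\|\del u\|_\infty\|\phi\|_E\big)\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
1. By Duhamel's formula, it is enough to consider a free wave $\psi$ whose data at a time $\tau\geq2$
are supported in $\{r\leq\tau-1\}$. Its energy is conserved at every Sobolev level. The embedding
$\dot H^{1/2}\subset L^3$ and its dual therefore give
\[
\|\psi(t)\|_3\lesssim\|\del\psi(t)\|_{\dot H^{-1/2}}=\|\del\psi(\tau)\|_{\dot H^{-1/2}}
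\lesssim\|\del\psi(\tau)\|_{3/2}.
\]
This proves \eqref{L3}, as $L^2\subset L^{3/2}$ on the unit ball. By the strong Huygens principle,
$\psi$ is supported for $t\geq\tau$ in $\{1\leq t-r\leq2\tau\}$, where $q\leq4\tau$. Hence
$\|q^{1/3}\del\psi(t)\|_2\lesssim\tau^{1/3}\|\del\psi(\tau)\|_2$, which proves \eqref{huygens}.

2. With $g^{\alpha\beta}=m^{\alpha\beta}-uH^{\alpha\beta}$, the quantity
$\mathcal E=\int\big(-g^{00}(\del_t\phi)^2+g^{ab}\del_a\phi\,\del_b\phi+c^2\phi^2\big)dx$
is comparable to $\|\phi\|_E^2$. Multiplying $\Lcal\phi$ by $2\del_t\phi$ and integrating by parts
(after the usual mollification), we find
$|\mathcal E'|\lesssim\|\Lcal\phi\|_2\,\mathcal E^{1/2}+\|\del u\|_\infty\,\mathcal E$.
This gives \eqref{energy}.
\end{proof}

\subsection{Sobolev inequality at fixed time}

\begin{proposition}[Sobolev inequality without the scaling field]\label{prop-sob}
Let $\phi$ be supported in $\Kcal_T$, with $\del^I\phi\in C([2,T];L^2)$ for $|I|\leq2$, and let
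$0\leq\sigma\leq1$. Then, in $\Kcal_T$,
\begin{equation}\label{sobolev}
|\phi(t,x)|\lesssim t^{-1}q^{1/4-\sigma}\sum_{\Gamma\in\Zcal_2}\|q^\sigma\,\Gamma\phi(t)\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $(t,x)$, and set $\rho=\max(r,\sqrt t)$ and $\ell=t/\rho$, so that $\ell\leq\sqrt t\leq\rho$. Let
$U$ be the ball $\{|y|\leq\sqrt t\}$ if $r\leq\sqrt t$, and the shell $\{r\leq|y|\leq r+\ell\}$
otherwise. On $U$ we have $|y|\leq2\rho$. In the identity
\[
\ell\,\del_a=\rho^{-1}\Omega_{a0}-(y^a/\rho)\,\del_t ,
\]
the coefficients are therefore bounded on $U$, and so are their derivatives by $\ell\del_b$. Hence
$\ell^i|\nabla^i\Omega^J\phi|\lesssim|\phi|_2$ on $U$ whenever $i+|J|\leq2$.

We now use the embedding $H^2\subset L^\infty$. In the first case we apply it to
$z\mapsto\phi(t,\ell z)$ on the unit ball. In the second case we apply it to
$(z,\theta)\mapsto\phi(t,(r+\ell z)\theta)$ on $[0,1]\times\mathbb S^2$, where the rotations
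$\Omega_{ab}$ control the angular derivatives. Both cases give
\[
|\phi(t,x)|^2\lesssim\frac1{\rho^2\ell}\int_U|\phi|_2^2\,dy=\frac1{t\rho}\int_U|\phi|_2^2\,dy .
\]
Since $t^2=tq+r^2\leq2\rho^2q$, we have $(t\rho)^{-1}\lesssim t^{-2}q^{1/2}$. Finally,
$|y|^2\leq r^2+3t$ on $U$. So $q(t,x)\leq q(t,y)+3\leq4q(t,y)$ whenever $y\in U$ and
$(t,y)\in\Kcal_T$, and the weight $q^\sigma$ can be moved inside the integral.
\end{proof}

\section{Sup-norm estimates for the two linear equations}\label{sec-sup}

\subsection{The wave equation}

\begin{proposition}[Sup-norm estimate for the wave equation]\label{prop-wave}
Let $\phi\in C^2$ be supported in $\Kcal_T$, and suppose that $|\Box\phi|\leq Mt^{-5/2}q^{-1/2+\mu}$
there, with $0\leq\mu\leq1$. Then
\[
|\phi|\lesssim\big(\|\del\phi(2)\|_\infty+M\big)\,t^{-1}q^\mu\qquad\text{in }\Kcal_T .
\]
\end{proposition}

\begin{proof}
We use Kirchhoff's formula. The unit ball contains a fraction $O(t^{-2})$ of any sphere of radius
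$t-2$, so the data contribute $O(t^{-1}\|\del\phi(2)\|_\infty)$. If $|\Box\phi(\tau,y)|\leq F(\tau,|y|)$
and $r>0$, the source contributes at most
\[
\int_2^t\frac1{4\pi(t-\tau)}\int_{|y-x|=t-\tau}F(\tau,|y|)\,dS(y)\,d\tau
=\frac1{2r}\int_2^t\int_{|t-\tau-r|}^{t-\tau+r}\rho F(\tau,\rho)\,d\rho\,d\tau .
\]
Take for $F$ the assumed bound, extended by zero outside $\Kcal_T$, and set $\xi=\tau+\rho$ and
$\eta=\tau-\rho$. Where the integrand is not zero, we have $t-r\leq\xi\leq t+r$, $0<\eta\leq t-r$ and
$\rho F\lesssim M(t-r)^\mu\xi^{-3/2}\eta^{-1/2}$. It remains to note that
\[
\frac1r\int_{t-r}^{t+r}\xi^{-3/2}d\xi\int_0^{t-r}\eta^{-1/2}d\eta
=\frac4r\Big(1-\sqrt{\frac{t-r}{t+r}}\,\Big)\leq\frac8{t+r}.
\]
The case $r=0$ follows by continuity.
\end{proof}

\subsection{The Klein-Gordon equation}

Let $\nu^\alpha:=x^\alpha/s$ and $D:=\nu^\alpha\del_\alpha$. On a ray from the origin, $D=d/ds$, the
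quantities $\nu^\alpha$ and $t/q$ are constant, and $ds/s=dq/q$. The ray through a point $p\in\Kcal_T$
enters $\Kcal_T$ at a point $p_0$, which lies on $\{t=2\}$ or on $\{r=t-1\}$, and it stays in $\Kcal_T$
from $p_0$ to $p$. We define the amplitude
\[
e[\phi]:=t^{3/2}\big(|\phi|+|D\phi|\big).
\]

\begin{proposition}[Sup-norm estimate along rays]\label{prop-ray}
Let $\phi\in C^2$ be supported in $\Kcal_T$. Then
\begin{equation}\label{grad}
t^{1/2}s\,|\del\phi|\lesssim e[\phi]+tq^{-1/2}|\phi|_1 .
\end{equation}
If $u\in C^1$ and $\sup t|u|$ is small enough, then for every $p\in\Kcal_T$
\begin{equation}\label{ray}
e[\phi](p)\lesssim e[\phi](p_0)+\int_{p_0}^p
\Big(t\big(|\del u|+q^{-1}|u|_1\big)\,e[\phi]+t^{3/2}s\,|\Lcal\phi|+tq^{-1/2}|\phi|_2\Big)\frac{dq}q ,
\end{equation}
where the integral is taken along the ray.
\end{proposition}

\begin{proof}
{\bf 1. Decomposition of the derivatives.} Contracting $\Omega_{\gamma\beta}$ with $x^\gamma$ gives
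\begin{equation}\label{split}
\del_\beta=-\nu_\beta D-s^{-1}\nu^\gamma\Omega_{\gamma\beta}.
\end{equation}
Here $|\nu^\gamma|\leq\nu^0=t/s$ and $t/s^2=1/q$. Hence
$|\del\phi|\lesssim(t/s)|D\phi|+q^{-1}|\phi|_1$, which is \eqref{grad}. The case $\beta=0$ also gives
\begin{equation}\label{D}
(t/s)|D\phi|\lesssim|\del\phi|+q^{-1}|\phi|_1\lesssim|\phi|_1 .
\end{equation}
Using \eqref{split} twice, and then \eqref{D} for $\Omega_{\gamma\beta}\phi$, we obtain
\begin{equation}\label{second}
\del_\alpha\del_\beta\phi-\nu_\alpha\nu_\beta D^2\phi
=\nu_\alpha\nu^\gamma\big(s^{-1}D-s^{-2}\big)\Omega_{\gamma\beta}\phi
-s^{-1}\nu^\gamma\Omega_{\gamma\alpha}\del_\beta\phi=O\big(q^{-1}|\phi|_2\big).
\end{equation}

\noindent{\bf 2. The oscillator.} Set $h:=uH^{\alpha\beta}\nu_\alpha\nu_\beta$. Then
$|h|\lesssim t|u|/q$, so we may assume $|h|\leq1/(2q)$. The wave operator has the polar form
\[
-\Box=D^2+3s^{-1}D+\tfrac12s^{-2}\,\Omega^{\alpha\beta}\Omega_{\alpha\beta}.
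\]
Together with \eqref{second} and $|u|/q\lesssim s^{-2}$, this gives
\[
\Lcal\phi=(1+h)D^2\phi+3s^{-1}D\phi+c^2\phi+O\big(s^{-2}|\phi|_2\big).
\]
The function $w:=t^{3/2}\phi$ satisfies $D^2w=t^{3/2}\big(D^2\phi+3s^{-1}D\phi+\frac34s^{-2}\phi\big)$.
Moreover $|h|s^{-1}|D\phi|\lesssim s^{-2}|\phi|_1$ by \eqref{D}. Therefore
\[
(1+h)D^2w+c^2w=G,\qquad |G|\lesssim t^{3/2}\big(|\Lcal\phi|+s^{-2}|\phi|_2\big).
\]

\noindent{\bf 3. Integration.} Since $s\geq1$, the quantity $A:=\big((1+h)(Dw)^2+c^2w^2\big)^{1/2}$ is
comparable to $e[\phi]$. It satisfies $D(A^2)=(Dh)(Dw)^2+2G\,Dw$, and so
\[
A(p)\lesssim A(p_0)+\int_{p_0}^p\big(s|Dh|\,A+s|G|\big)\frac{ds}s .
\]
By \eqref{D}, we have $s|Dh|\lesssim(t^2/s)|Du|\lesssim t(|\del u|+q^{-1}|u|_1)$. As
$t^{3/2}/s=tq^{-1/2}$, this proves \eqref{ray}.
\end{proof}

\section{The commuted equations}\label{sec-comm}

\begin{lemma}[Structure of the source terms]\label{lem-comm}
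Let $(u,v)$ solve \eqref{model}, and let $\Gamma$ have order $n$ and rank $k$.

1. $\Box\Gamma u$ is a combination, with constant coefficients, of terms
\[
\Gamma_1v\;\Gamma_2v,\qquad \Gamma_1\in\Zcal^+_{\lfloor n/2\rfloor},\quad\Gamma_2\in\Zcal_n^+,\quad
k_1+k_2\leq k .
\]

2. $\Lcal\Gamma v$ is a combination, with constant coefficients, of terms
\[
\Gamma_1u\;\del_\alpha\del_\beta\Gamma_2v,\qquad|\Gamma_1|+|\Gamma_2|\leq n,\quad|\Gamma_2|\leq n-1,
\quad k_1+k_2\leq k .
\]
If $k=0$, then $\Gamma_1$ contains a translation in each of these terms.
\end{lemma}

\begin{proof}
Apply $\Gamma$ to \eqref{model}, and use the Leibniz rule and the reordering rule. In the first
equation, one of the two factors receives at most $\lfloor n/2\rfloor$ fields. In the second equation,
the terms in which some field falls on $u$ have the stated form. The remaining term is
\[
uH^{\alpha\beta}\del_\alpha\del_\beta\Gamma v+uH^{\alpha\beta}[\Gamma,\del_\alpha\del_\beta]v .
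\]
Its first part belongs to $\Lcal\Gamma v$. The commutator vanishes if $k=0$. Otherwise it is a
combination of operators $\del_\gamma\del_{\gamma'}\Gamma_2$ with $|\Gamma_2|<n$ and $k_2<k$.
\end{proof}

\section{Setting up the bootstrap argument}\label{sec-boot}

\subsection{Local solutions}

There is $u_*>0$ such that, where $|u|<u_*$, the model is a quasilinear symmetric hyperbolic system for
$(u,v,\del u,\del v)$. We use the classical local theory for such systems (see \cite{Kato} and
\cite[Chapter~16, Sections~1--2]{Taylor}) in the following form. For data in $H^{N+1}\times H^N$ with
$\sup|u_0|<u_*$, there is a unique maximal solution with $|u|<u_*$ and
\[
\del^I(u,v)\in C([2,T_*);L^2),\qquad|I|\leq N+1 .
\]
Moreover, $T_*=\infty$ if $|u|\leq u_*/2$ on $[2,T_*)\times\RR^3$ and the functions $\del^I(u,v)$ with
$|I|\leq2$ are bounded there.

Since $N\geq8$, the solution is of class $C^7$ and is regular enough for every application of Sections
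\ref{sec-flat} and \ref{sec-sup} made below. If we regard $H^{\alpha\beta}\del_\alpha\del_\beta v$ as a
coefficient multiplying $u$, then $(u,v)$ solves a linear homogeneous system with principal part $\Box$
and continuous coefficients. It is therefore supported in $\{r\leq t-1\}$. Finally, the equations
express higher time derivatives at $t=2$ in terms of the data. For small $\vep$, this gives
\begin{equation}\label{initial}
\sum_{\Gamma\in\Zcal_9}\|\Gamma(u,v)(2)\|_2+\sum_{\Gamma\in\Zcal_7}\|\Gamma(u,v)(2)\|_\infty\lesssim\vep .
\end{equation}

\subsection{The bootstrap assumption}

We fix $\delta:=10^{-3}$. Our only assumption is that, for some $T<T_*$,
\begin{equation}\label{boot}
|\Gamma v|\leq\kappa\,t^{-3/2}(t/q)^{1/8}q^{k\delta}\quad\text{in }\Kcal_T,\qquad\Gamma\in\Zcal_4^+ .
\end{equation}

\begin{proposition}[The bootstrap estimate]\label{prop-boot}
There are $\kappa\in(0,1)$ and $C_*\geq1$, depending only on the coefficients of \eqref{model}, such
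that if $\vep\leq\kappa$ and \eqref{boot} holds, then in $\Kcal_T$
\begin{align}
|\Gamma v|&\leq C_*\vep\,t^{-3/2}(t/q)^{1/8}q^{k\delta},&&\Gamma\in\Zcal_4^+,\label{goal-v}\\
|\Gamma u|&\leq C_*\vep\,t^{-1}q^{k\delta},&&\Gamma\in\Zcal_4 .\label{goal-u}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $B(T)$ be the smallest constant which can replace $\kappa$ in \eqref{boot}. It is continuous in $T$,
and $B(2)\lesssim\vep$ by \eqref{initial}. Choose $\vep_0$ so small that $\sup|u_0|<u_*$, $B(2)<\kappa$
and $C_*\vep_0\leq\frac12\min(\kappa,u_*)$. By the proposition, $B(T)\leq\kappa$ implies
$B(T)\leq\kappa/2$. Hence $B(T)\leq\kappa/2$ for all $T<T_*$, and \eqref{goal-v}--\eqref{goal-u} hold on
$[2,T_*)$. The continuation criterion then gives $T_*=\infty$.
\end{proof}

It remains to prove Proposition \ref{prop-boot}. From now on we assume \eqref{boot} and
$\vep\leq\kappa$, with $\kappa$ small. Implied constants do not depend on $\kappa$, $\vep$ or $T$.

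\section{Basic estimates}\label{sec-basic}

\subsection{Sup-norm of the wave component}

Let $\Gamma\in\Zcal_4$. By Lemma \ref{lem-comm} and \eqref{boot},
\[
|\Box\Gamma u|\lesssim\kappa^2t^{-3}(t/q)^{1/4}q^{k\delta}\leq\kappa^2t^{-5/2}q^{-1/2+k\delta}.
\]
Proposition \ref{prop-wave} and \eqref{initial} give
\begin{equation}\label{u-sup}
t|\Gamma u|\lesssim(\vep+\kappa^2)\,q^{k\delta}\lesssim\kappa\,q^{k\delta},\qquad\Gamma\in\Zcal_4 .
\end{equation}
In particular $t|u|+t|\del u|\lesssim\kappa$, so \eqref{energy} and \eqref{ray} are available.

\subsection{Energy bounds}

Since $\int_{r<t}(t/q)^{3/4}dx=t^3\int_{|y|<1}(1-|y|^2)^{-3/4}dy\lesssim t^3$, the assumption
\eqref{boot} implies
\begin{equation}\label{L6}
\|\Gamma v\|_6\lesssim\kappa\,t^{-1+k\delta},\qquad\|\Gamma v\|_\infty\leq\kappa\,t^{-11/8+k\delta},
\qquad\Gamma\in\Zcal_4^+ .
\end{equation}
Consider the finite quantity
\[
X:=\sup_{2\leq t\leq T}\ \max_{\Gamma\in\Zcal_8}\ t^{-(k+1)\delta}\big(\|\Gamma u\|_3+\|\Gamma v\|_E\big).
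\]
Then $\|\Gamma v\|_2\leq Xt^{(k+1)\delta}$ for all $\Gamma\in\Zcal_8^+$. For $\Gamma\in\Zcal_8$, we
estimate the terms listed in Lemma \ref{lem-comm} as follows:
\begin{align*}
\|\Gamma_1v\;\Gamma_2v\|_{3/2}&\leq\|\Gamma_1v\|_6\,\|\Gamma_2v\|_2,\\
\|\Gamma_1u\;\del_\alpha\del_\beta\Gamma_2v\|_2&\leq\|\Gamma_1u\|_\infty\,\|\del_\alpha\del_\beta\Gamma_2v\|_2
&&\text{if }|\Gamma_1|\leq4,\\
\|\Gamma_1u\;\del_\alpha\del_\beta\Gamma_2v\|_2&\leq\|\del_\alpha\del_\beta\Gamma_2v\|_6\,\|\Gamma_1u\|_3
&&\text{if }|\Gamma_1|\geq5 .
\end{align*}
In the second line $|\Gamma_2|\leq7$, so $\del_\alpha\del_\beta\Gamma_2\in\Zcal_8^+$. In the third line
$|\Gamma_2|\leq3$, so $\del_\alpha\del_\beta\Gamma_2\in\Zcal_4^+$. In each line, the first factor on the
right is therefore controlled by \eqref{u-sup} or \eqref{L6}, and the second by $X$. Since
$k_1+k_2\leq k$, we obtain
\[
\|\Box\Gamma u\|_{3/2}+\|\Lcal\Gamma v\|_2+\|\del u\|_\infty\|\Gamma v\|_E
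\lesssim\kappa X\,t^{-1+(k+1)\delta}.
\]
Now \eqref{L3}, \eqref{energy} and \eqref{initial} give $X\lesssim\vep+\kappa X$. For small $\kappa$ it
follows that $X\lesssim\vep$, and in particular
\begin{equation}\label{v-energy}
\|\Gamma v\|_2\lesssim\vep\,t^{(k+1)\delta}\leq\vep\,t^{9\delta},\qquad\Gamma\in\Zcal_8^+ .
\end{equation}
Combining this with Lemma \ref{lem-comm} and the sup-norm bound in \eqref{L6}, we find
$\|\Box\Gamma u\|_2\lesssim\vep\,t^{-11/8+9\delta}$ for $\Gamma\in\Zcal_8$. As
$\frac13-\frac{11}8+9\delta<-1$, the estimate \eqref{huygens} yields
\begin{equation}\label{u-energy}
\|q^{1/3}\del\Gamma u\|_2\lesssim\vep,\qquad\Gamma\in\Zcal_8 .
\end{equation}

\subsection{Weak decay}

We apply \eqref{sobolev}, together with the reordering rule. With $\sigma=1/3$ and \eqref{u-energy}, we
get
\begin{equation}\label{du}
t|\del\Gamma u|\lesssim\vep\,q^{-1/12},\qquad\Gamma\in\Zcal_6 .
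\end{equation}
With $\sigma=0$ and \eqref{v-energy}, we get $|\Gamma v|\lesssim\vep\,t^{-1+9\delta}q^{1/4}$ for
$\Gamma\in\Zcal_6^+$. Hence
\begin{equation}\label{weak}
tq^{-1/2}|\Gamma v|_2\lesssim\vep\,(t/q)^{9\delta}q^{-1/4+9\delta}\leq\vep\,(t/q)^{1/8}q^{-1/12},
\qquad\Gamma\in\Zcal_4^+ .
\end{equation}

\section{Refined sup-norm estimate and end of the bootstrap argument}\label{sec-end}

Consider the finite quantity
\[
Y:=\sup_{\Kcal_T}\ \max_{\Gamma\in\Zcal_4^+}\ (t/q)^{-1/8}q^{-k\delta}\,e[\Gamma v].
\]
We fix $\Gamma\in\Zcal_4^+$ and apply \eqref{ray} to $\phi=\Gamma v$. We claim that each of the three
terms in the integrand is bounded by a constant times
\begin{equation}\label{claim}
(\vep+\kappa Y)\,(t/q)^{1/8}\,\big(q^{-1/12}+k\big)\,q^{k\delta}.
\end{equation}
For the third term, this is \eqref{weak}. For the first term, it follows from the bound
$t(|\del u|+q^{-1}|u|_1)\lesssim\kappa q^{-1/12}$, which is given by \eqref{du} and \eqref{u-sup}.

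For the second term we use Lemma \ref{lem-comm}. It expresses $\Lcal\Gamma v$ through products
$\Gamma_1u\,\del_\alpha\psi$, where $\psi=\del_\beta\Gamma_2v$ and both $\Gamma_1$ and
$\del_\beta\Gamma_2$ belong to $\Zcal_4^+$. By \eqref{grad}, \eqref{weak} and the definition of $Y$,
\[
t^{1/2}s\,|\del\psi|\lesssim(Y+\vep)\,(t/q)^{1/8}q^{k_2\delta}.
\]
If $\Gamma_1$ contains a translation, we estimate $\Gamma_1u$ by \eqref{du}. If it does not, then
$\Gamma_1\in\Zcal_4$ and $k\geq1$, and we use \eqref{u-sup}. In both cases
\[
t|\Gamma_1u|\lesssim\kappa\,\big(q^{-1/12}+k\big)\,q^{k_1\delta}.
\]
Multiplying the last two inequalities proves the claim.

We now integrate \eqref{claim}. On the ray, $t/q$ is constant and $q\geq1$. For each
$k\in\{0,\dots,4\}$ and $Q\geq1$,
\[
\int_1^Q\big(q^{-1/12}+k\big)\,q^{k\delta}\,\frac{dq}q\leq\big(12+\delta^{-1}\big)\,Q^{k\delta}.
\]
The initial amplitude $e[\Gamma v](p_0)$ vanishes if $p_0$ lies on $\{r=t-1\}$, and it is $O(\vep)$ by
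\eqref{initial} if $p_0$ lies on $\{t=2\}$. Thus \eqref{ray} gives $Y\lesssim\vep+\kappa Y$. For small
$\kappa$ we conclude that $Y\lesssim\vep$, which gives \eqref{goal-v}.

The bound \eqref{boot} therefore holds with $O(\vep)$ in place of $\kappa$, and the first inequality in
\eqref{u-sup} becomes \eqref{goal-u}. This proves Proposition \ref{prop-boot}, and with it Theorem
\ref{thm}. \qed

\end{document}
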